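\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{On the Mean-Field limit of spin glass dynamics through Girsanov's theorem: bounded entropy, universality and Gaussian fluctuations}
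\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ soft spins that follow Langevin dynamics for a Sherrington--Kirkpatrick or mixed $p$-spin Hamiltonian with symmetric couplings. Earlier works identify the limit of a typical spin as a non-Markovian self-consistent diffusion. We prove that the disorder-averaged law of all $N$ trajectories has bounded relative entropy with respect to $N$ independent copies of this limit. This holds at every positive temperature, on every finite time interval, and for every centered coupling distribution with unit variance and an exponential moment. It gives propagation of chaos in total variation for $o(N)$ spins, at a rate that cannot be improved in this class. When the third moment of the couplings vanishes, we also show that the averaged law of the whole system is within $\cO(N^{-1/2})$ in total variation of the one with Gaussian couplings, and that the empirical measure satisfies a Central Limit Theorem.
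\end{abstract}

\section{Introduction}
This paper determines the size of the error in the Mean-Field description of spin glass dynamics with symmetric couplings. Fix a horizon $T>0$, an integer $p_0\geq2$ and inverse temperatures $\beta_2,\ldots,\beta_{p_0}\geq0$. For $N\geq p_0$, let $\mathsf E_N$ be the family of sets $e\subset\{1,\ldots,N\}$ with $2\leq|e|\leq p_0$. The mixed $p$-spin Hamiltonian is
\begin{equation}\label{ham}
H_N(\sigma)=\sum_{e\in\mathsf E_N}c_e\,g_e\prod_{j\in e}\sigma_j,\qquad c_e=\beta_p\sqrt{\frac{(p-1)!}{N^{p-1}}}\quad\text{for }|e|=p,
\end{equation}
where the couplings $g_e$ are i.i.d.\ with a law $\nu$ of mean $0$ and variance $1$. The spins take values in an open interval $D$ and satisfy
\begin{equation}\label{system}
dX^i_t=b(X^i_t)\,dt+\partial_iH_N(S_t)\,dt+dB^i_t,\qquad S^i_t=\phi(X^i_t),\qquad i=1,\ldots,N,
\end{equation}
where $\phi$ is bounded and the $B^i$ are independent Brownian motions. For $D=(-1,1)$, $\phi(x)=x$, $p_0=2$ and $b=-U'$ with a confining potential $U$, this is the soft-spin Sherrington--Kirkpatrick (SK) dynamics of \cite{SZ,BG97}. For $D=\R$, $b(x)=-x$ and $\phi=\tanh$, it is a noisy random neural network. We write $P^N_\nu$ for the law of the $N$ paths averaged over the couplings.

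Set $f(q)=\sum_p\beta_p^2q^{p-1}$. Dynamical Mean-Field theory \cite{SZ} predicts that, as $N\to\infty$, a spin behaves like the solution of
\begin{equation}\label{limit}
dX_t=\Big(b(X_t)+\xi_t+\int_0^tf'(C(t,r))R(t,r)S_r\,dr\Big)dt+dB_t,\qquad S_t=\phi(X_t).
\end{equation}
Here $\xi$ is a centered Gaussian process with covariance $f(C(s,t))$, independent of $(X_0,B)$. The correlation $C$ and the response $R$ are fixed by
\begin{equation}\label{consistent}
C(t,s)=\E[S_tS_s],\qquad \int_0^TR(t,r)\psi(r)\,dr=\E\Big[S_t\int_0^T\psi\,dB\Big]\quad\text{for all }\psi\in L^2[0,T].
\end{equation}
We write $\mu$ for the law of this solution. The memory term in \eqref{limit} is caused by the symmetry of the couplings. It is absent from the asymmetric model, in which the force of $j$ on $i$ and that of $i$ on $j$ have independent coefficients.

For Gaussian pair couplings, Ben Arous and Guionnet obtained the limit from large deviation bounds at high temperature, in the asymmetric \cite{BG95} and the symmetric \cite{BG97} case. Guionnet \cite{G97} proved propagation of chaos without the restriction on temperature, and spherical $p$-spin models were treated in \cite{BDG}. Dembo, Lubetzky and Zeitouni \cite{DLZ} showed that the limit of the asymmetric model is the same for all couplings with exponential tails. Dembo and Gheissari \cite{DG} proved universality for symmetric couplings when the equation is linear. For Lipschitz coefficients, qualitative limits and universality can also be reached by discretizing time and using state evolution \cite{CCM,CL}. Non-asymptotic bounds are available in discrete time, with constants that grow with the number of steps \cite{Han}. The closest work to ours is that of Arnese and Hu \cite{AH}, who prove quantitative propagation of chaos and universality for the quenched laws of the spins in the asymmetric model.

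Much more is known for Mean-Field diffusions without disorder. There the relative entropy of the whole system with respect to i.i.d.\ copies of the limit stays bounded \cite{JW}, the sharp rates for marginals are known \cite{La,AL}, and the empirical measure has Gaussian fluctuations \cite{Sz,ST}. To our knowledge, neither the entropy bound nor the Gaussian fluctuations have been established for \eqref{system} at arbitrary temperature, even for the Gaussian SK model. The difficulty is that, given the couplings, the drift of every spin differs from that of the limit by a quantity of order one. The usual entropy estimate then gives only $\cO(N)$.

Our first result settles the entropy problem for every $\nu$ with an exponential moment:
\begin{equation}\label{intro1}
\sup_N\cH\big(P^N_\nu\,\big|\,\mu^{\otimes N}\big)<\infty .
\end{equation}
In fact, we compare the probabilities of all events under the two laws, down to exponentially small ones. Our second result is that
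\begin{equation}\label{intro2}
\|P^N_\nu-P^N_\gamma\|_{TV}=\cO(N^{-1/2})
\end{equation}
when the third moment of $\nu$ vanishes, where $\gamma$ is the standard Gaussian law. Thus no test based on all $N$ trajectories can asymptotically tell $\pm1$ couplings from Gaussian ones. Our third result is a Central Limit Theorem for the empirical measure on path space.

The strategy comes from the work of Bayraktar and Kolliopoulos \cite{BK} on large stochastic differential games, which builds on \cite{DLR}. They insert the solution of the limit problem into the equations that determine the $N$-player drift, and they bound the squared drift error summed over all players. They then linearize in the empirical measure and use Girsanov's theorem to transfer statements about the whole system. We apply this scheme to the averaged dynamics written in its own filtration, a point of view that goes back to \cite{BG95,BG97}. For Gaussian couplings the drift then solves a linear filtering equation in dimension $N$, which takes the place of the Nash system. The filter of the single spin \eqref{limit} takes the place of the master field. The linear equation is stable at every temperature because its kernel is a covariance, and this gives \eqref{intro1} for $\nu=\gamma$. Linearizing the error gives the Central Limit Theorem, by the method of \cite{Sz,ST}.

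To reach other couplings we use Lindeberg's replacement principle, as in \cite{Ch,DLZ}. Adding up the effects of the individual replacements would give an error of order $\sqrt N$ for the SK model. Girsanov's theorem shows that their sum is a single martingale, and we prove that its quadratic variation is $\cO(1)$ in general and $\cO(N^{-1})$ when the third moment vanishes.

\section{Assumptions and main results}
The following conditions hold throughout the paper.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item The function $b:D\to\R$ is locally Lipschitz, and the solutions of $dX=b(X)dt+dB$ do not leave $D$ in finite time. The function $\phi:D\to[-1,1]$ is continuous.
\item The initial values are i.i.d.\ with an arbitrary law $\mu_0$ on $D$. The initial values, the Brownian motions and the couplings are independent.
\item The law $\nu$ has mean $0$ and variance $1$, and $\int e^{\kappa_0|x|}\nu(dx)<\infty$ for some $\kappa_0>0$. We put $m_3=\int x^3\nu(dx)$.
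\end{enumerate}
\end{assumption}

\begin{notation}
\leavevmode
\begin{enumerate}
\item We write $K$ for large and $\eps$ for small positive constants, which may change from line to line. They depend only on $T$, $p_0$, the $\beta_p$ and $\nu$. In particular, they do not depend on $N$, $b$, $\phi$ or $\mu_0$.
\item On $\mathcal C=C([0,T];D)$ we put $Y_t=X_t-X_0-\int_0^tb(X_r)dr$. We write $\W$ for the law of the free spin, under which $X_0\sim\mu_0$ and $Y$ is a Brownian motion. The same letters are used on $\mathcal C^n$, whose augmented canonical filtration is $(\F_t)$. The stochastic exponential is denoted by $\cE$.
\item The force in \eqref{system} is $F=\sum_eg_ev_e$, where
\begin{equation}\label{ve}
v^i_e(t)=c_e\mathbf 1_{\{i\in e\}}\prod_{j\in e\setminus\{i\}}S^j_t .
\end{equation}
Given $g$, the unique weak solution of \eqref{system} has law $P_g=\cE_T(\int F\cdot dY)\,\W^{\otimes N}$, and $P^N_\nu=\E P_g$. Equation \eqref{limit} is solved in the same way, given $\xi$.
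\item We write $P^{N,k}_\nu$ for the marginal of $k$ spins, $\mu^N=\frac1N\sum_i\delta_{X^i}$ for the empirical measure on $\mathcal C$, and $Q=\mu^{\otimes N}$. Relative entropy is denoted by $\cH$, the Euclidean norm by $|\cdot|$, and the $L^2$ norm in time by $\|\cdot\|$.
\end{enumerate}
\end{notation}

We first make sure that $\mu$ is well defined. Let $\mathcal X$ be the set of pairs $(C,R)$ with the following properties. The kern $C$ is continuous and nonnegative definite on $[0,T]^2$, with $|C|\leq1$. The map $t\mapsto R(t,\cdot)\in L^2[0,T]$ is continuous, with $\|R(t,\cdot)\|\leq1$ and $R(t,r)=0$ for almost all $r>t$.

\begin{lemma}\label{lem:wp}
Exactly one pair $(C,R)\in\mathcal X$ satisfies \eqref{limit}--\eqref{consistent}.
\end{lemma}

Our first main result compares the whole system with independent copies of the limit.

\begin{theorem}\label{thm:main}
There are $K,\eps>0$ such that, for all $N\geq p_0$ and all Borel sets $A\subset\mathcal C^N$,
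\begin{equation}\label{compare}
P^N_\nu(A)\leq K\big(\mu^{\otimes N}(A)+e^{-N}\big)^{\eps},\qquad \mu^{\otimes N}(A)\leq K\big(P^N_\nu(A)+e^{-N}\big)^{\eps}.
\end{equation}
Moreover, for $1\leq k\leq N$,
\begin{equation}\label{entropy}
2\big\|P^{N,k}_\nu-\mu^{\otimes k}\big\|_{TV}^2\leq\cH\big(P^{N,k}_\nu\,\big|\,\mu^{\otimes k}\big)\leq K\,\frac kN .
\end{equation}
Finally, for every measurable $\varphi:\mathcal C\to[-1,1]$ and every $u>0$,
\begin{equation}\label{conc}
P^N_\nu\big(|\mu^N(\varphi)-\mu(\varphi)|>u\big)\leq Ke^{-\eps Nu^2}.
\end{equation}
\end{theorem}

The second result is universality for the law of the whole system.

\begin{theorem}\label{thm:univ}
If $m_3=0$ or $\beta_2=0$, then $\|P^N_\nu-P^N_\gamma\|_{TV}\leq KN^{-1/2}$.
\end{theorem}

The third result describes the fluctuations. Let $L^2_0(\mu)$ be the space of centered functions in $L^2(\mu)$.

\begin{theorem}\label{thm:clt}
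Suppose that $m_3=0$ or $\beta_2=0$. Let $\cA$ be the Hilbert--Schmidt operator on $L^2_0(\mu)$ defined in \eqref{A} below, which does not depend on $\nu$. Then $I-\cA$ is invertible, and for every $\varphi\in L^2_0(\mu)$ we have, under $P^N_\nu$,
\[
\frac1{\sqrt N}\sum_{i=1}^N\varphi(X^i)\ \longrightarrow\ \mathcal N\Big(0,\ \big\|(I-\cA^*)^{-1}\varphi\big\|^2_{L^2(\mu)}\Big)\quad\text{in distribution.}
\]
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item By \eqref{conc} and the Borel--Cantelli lemma, $\mu^N\to\mu$ almost surely, however the systems for different $N$ are coupled. In particular, the convergence holds for almost every realization of the couplings. This is the analogue of the theorem of \cite{DLZ} for symmetric and $p$-spin couplings, under exponential tails and with the optimal scale of deviations.
\item The estimates \eqref{entropy} concern averaged laws. They do not imply estimates for the quenched marginals studied in \cite{AH}.
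\item For Gaussian couplings, the results of \cite{La,AL} suggest that $k/N$ can be replaced by $(k/N)^2$ in \eqref{entropy}. We do not prove this. The next example shows that it is false for general couplings.
\end{enumerate}
\end{remark}

\begin{example}
Take $p_0=2$, $\beta_2=\beta>0$ and $m_3\neq0$, in the solvable case $\phi\equiv1$. Then $C\equiv1$ and $R\equiv0$, so $Y_T$ is a centered Gaussian variable under $\mu$. In the finite system, $Y^1_T=B^1_T+\beta TN^{-1/2}\sum_{j\neq1}g_{\{1,j\}}$. Expanding the characteristic function of $\nu$ gives
\[
\sqrt N\,\E\sin Y^1_T\longrightarrow-\tfrac16m_3\beta^3T^3e^{-(T+\beta^2T^2)/2}\neq0 .
\]
By Pinsker's inequality and the superadditivity of entropy, $\cH(P^{N,k}_\nu|\mu^{\otimes k})\geq ck/N$ for some $c>0$, all large $N$ and all $k\leq N$. So the rate in \eqref{entropy} is optimal under Assumption~\ref{ass}.

The variable $N^{-1/2}\sum_i\sin Y^i_T$ is bounded in $L^2$ under both $P^N_\nu$ and $P^N_\gamma$, by \eqref{conc}. Its mean is $0$ under $P^N_\gamma$ and has a nonzero limit under $P^N_\nu$. Hence Theorems~\ref{thm:univ} and~\ref{thm:clt} both fail without the condition on $m_3$.
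\end{example}

The proofs rest on three lemmata. The first describes the drift of a system with a Gaussian force, and shows that the equation for this drift is stable.

\begin{lemma}\label{lem:filter}
Let $h$ and $(v_e)$ be bounded progressively measurable $\R^n$-valued processes on $\mathcal C^n$. Suppose that either the index set is finite, or it is countable and the $v_e$ are deterministic. Suppose also that the matrices $\cK(s,r)=\sum_ev_e(s)v_e(r)^\top$ have operator norm at most $\Lambda$. Let $F=h+\sum_eg_ev_e$ with i.i.d.\ standard Gaussian $g_e$. Let $P$ be the averaged law of the paths when $B=Y-\int F\,dt$ is a Brownian motion given $g$. For $s\leq t$ put
\[
\hat F_t(s)=\E[F(s)\,|\,\F_t],\qquad \int_0^t\cK(s,r)\,dY_r=\sum_ev_e(s)\int_0^tv_e\cdot dY,
\]
and define integrals against $dB$ in the same way. Then:
\begin{enumerate}
\item $P$ is equivalent to $\W^{\otimes n}$, with density process $\cE(\int\hat F_r(r)\cdot dY_r)$.
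\item Almost surely,
\[
\hat F_t(s)=h(s)+\E\Big[\int_0^t\cK(s,r)\,dB_r\,\Big|\,\F_t\Big]=h(s)+\int_0^t\cK(s,r)\big(dY_r-\hat F_t(r)dr\big).
\]
\item For a random square integrable function $u$ on $[0,t]$, define the residual
\[
\mathsf r(s)=h(s)+\int_0^t\cK(s,r)\big(dY_r-u(r)dr\big)-u(s).
\]
Then $\|\hat F_t-u\|\leq\|\mathsf r\|$ and $|\hat F_t(s)-u(s)|\leq|\mathsf r(s)|+\Lambda\sqrt T\,\|\mathsf r\|$.
\end{enumerate}
\end{lemma}

The second lemma contains the drift estimate for Gaussian couplings. From now on, $\hat F_t$ denotes the conditional force of \eqref{system} with $\nu=\gamma$. We write $\bar F^i_t$ for the conditional force of \eqref{limit}, evaluated on the $i$-th path.

\begin{lemma}\label{lem:gauss}
Let $\delta(t)=\hat F_t(t)-\bar F_t(t)\in\R^N$ and $\rho=dP^N_\gamma/dQ$. Then
\begin{equation}\label{drift}
\sup_{t\leq T}\E_Q\,e^{\eps|\delta(t)|^2}\leq K,\qquad \E_Q\,\rho^{1+\eps}+\E_Q\,\rho^{-\eps}\leq K .
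\end{equation}
\end{lemma}

The last lemma controls the passage from $\gamma$ to $\nu$.

\begin{lemma}\label{lem:swap}
For a Borel set $A\subset\mathcal C^N$ and $\lambda\in[0,1]$, let $a(\lambda)=P^N_{\lambda\nu+(1-\lambda)\gamma}(A)$. Then
\begin{equation}\label{swap}
|a'|\leq K\big(\beta_2^2|m_3|+N^{-1/2}\big)\qquad\text{and}\qquad|a'|\leq Ka\log(K/a)+Ke^{-\eps N}.
\end{equation}
\end{lemma}

\section{Proofs}
We begin with the filtering lemma, since it is also needed to construct the limit.

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
The measure $P$ is a mixture of measures equivalent to $\W^{\otimes n}$, and all of them have the same initial law. By martingale representation, its density process has the form $\cE(\int\vartheta\cdot dY)$. By the innovation theorem \cite[Chapter~7]{LS}, $Y-\int\hat F_r(r)dr$ is an $(\F_t)$-Brownian motion under $P$. Girsanov's theorem then identifies $\vartheta_r$ with $\hat F_r(r)$, which proves (i).

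Shifting $g_e$ by $x$ adds $xv_e$ to the force. Hence, for bounded $\F_t$-measurable $\Phi$,
\[
\E\big[\Phi\,e^{xg_e-x^2/2}\big]=\E\Big[\Phi\,\cE_t\Big(x\int v_e\cdot dB\Big)\Big].
\]
Differentiating at $x=0$ gives
\[
\E[g_e|\F_t]=\E\Big[\int_0^tv_e\cdot dB\,\Big|\,\F_t\Big]=\int_0^tv_e(r)\cdot\big(dY_r-\hat F_t(r)dr\big).
\]
Multiplying by $v_e(s)$ and summing over $e$ proves (ii). In the countable case the series converge in $L^2$.

By (ii), the function $w=\hat F_t-u$ satisfies $w(s)+\int_0^t\cK(s,r)w(r)dr=\mathsf r(s)$. The integral operator is nonnegative, since its quadratic form is $\sum_e(\int_0^tv_e\cdot w\,dr)^2$. So $\|w\|\leq\|\mathsf r\|$, and the same equation gives the pointwise bound in (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wp}]
For $(C,R)\in\mathcal X$, the kernel $f(C)$ is continuous and nonnegative definite. So \eqref{limit} is the case $n=1$ of Lemma~\ref{lem:filter}, with $(v_e)$ an orthonormal basis of the reproducing kernel Hilbert space of $f(C)$, and with
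\begin{equation}\label{h}
h(t)=\int_0^tf'(C(t,r))R(t,r)S_r\,dr,\qquad\cK=f(C).
\end{equation}
The right-hand sides of \eqref{consistent} define a new pair $\Psi(C,R)$. It lies in $\mathcal X$ because $S$ is continuous, adapted and bounded by $1$.

Take two pairs $(C_1,R_1)$ and $(C_2,R_2)$. Denote the corresponding memory terms, laws and conditional forces by $h_l$, $\mu_l$ and $F_{l,t}$, for $l=1,2$. Put
\[
d(t)=\sup_{s,r\leq t}|C_1-C_2|(s,r)+\sup_{s\leq t}\|R_1(s,\cdot)-R_2(s,\cdot)\|.
\]
Apply Lemma~\ref{lem:filter}(iii) to the second model with $u=F_{1,t}$. By part (ii) for the first model, the residual is
\[
\mathsf r(s)=(h_2-h_1)(s)+\E_1\Big[\int_0^t\big(f(C_2)-f(C_1)\big)(s,r)\,dB_r\,\Big|\,\F_t\Big].
\]
Therefore $\E_1\mathsf r(s)^2\leq Kd(s)^2+K\int_0^td(s\vee r)^2dr$. With $J(t)=\int_0^td(r)^2dr$, we get
\[
\E_1\|F_{1,t}-F_{2,t}\|^2\leq KJ(t),\qquad\E_1|F_{1,t}(t)-F_{2,t}(t)|^2\leq Kd(t)^2 .
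\]
By Lemma~\ref{lem:filter}(i), the entropy of $\mu_1$ with respect to $\mu_2$ on $\F_t$ is at most $KJ(t)$. Entropy dominates the squared Hellinger distance. So, for $\F_t$-measurable $\Phi$,
\begin{equation}\label{hell}
|\E_1\Phi-\E_2\Phi|\leq KJ(t)^{1/2}\big(\E_1\Phi^2+\E_2\Phi^2\big)^{1/2}.
\end{equation}
With $\Phi=S_sS_r$, this bounds the difference of the new correlations.

For the new responses, take $\|\psi\|\leq1$ and put
\[
\Xi_l=\int_0^t\psi(r)\big(dY_r-F_{l,t}(r)dr\big)=\E_l\Big[\int_0^t\psi\,dB\,\Big|\,\F_t\Big].
\]
Then $\E_l\Xi_l^2\leq1$ and $\E_1(\Xi_1-\Xi_2)^2\leq KJ(t)\leq K$. Applying \eqref{hell} to $\Phi=S_t\Xi_2$ gives $|\E_1[S_t\Xi_1]-\E_2[S_t\Xi_2]|\leq KJ(t)^{1/2}$.

Thus the distance between the two images under $\Psi$ satisfies $d_{\rm new}(t)^2\leq K\int_0^td(r)^2dr$. An iterate of $\Psi$ is therefore a contraction of the complete metric space $\mathcal X$.
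\end{proof}

We will use two facts about $U$-statistics. Let $U$ be the average of a centered kernel $\chi$ over the ordered $m$-tuples of distinct indices from $n\geq m$ i.i.d.\ variables, where $m<p_0$.
\begin{itemize}
\item[(U1)] If $\E e^{\chi^2/K}\leq2$, then $\E e^{\eps nU^2}\leq2$. Indeed, $U$ is an average of means of $\lfloor n/m\rfloor$ i.i.d.\ copies of $\chi$ \cite[Section~5]{H63}, so Jensen's inequality applies.
\item[(U2)] The distance in $L^2$ from $U$ to its projection onto sums of functions of one variable is at most $K(\E\chi^2)^{1/2}/n$ \cite{H48}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
\emph{Step 1: the residual.} We apply Lemma~\ref{lem:filter} with $n=N$, with no memory term, and with the $v_e$ of \eqref{ve}. Put $C^N(s,r)=\frac1NS_s\cdot S_r$. Summing over $e$ gives
\begin{equation}\label{kernel}
\cK(s,r)=f(C^N(s,r))\,I+\tfrac1Nf'(C^N(s,r))\,S_rS_s^\top+\cO(N^{-1})
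\end{equation}
in operator norm. The error comes from repeated indices, and its entries are $\cO(N^{-1})$ on the diagonal and $\cO(N^{-2})$ off it. In particular, $\Lambda\leq K$. All the laws involved are equivalent, so the conclusions of Lemma~\ref{lem:filter} also hold $Q$-almost surely.

Realize $Q$ by i.i.d.\ copies $(X^i,B^i,\xi^i)$ of the solution of \eqref{limit}, which we call sites. Let $h^i$ be given by \eqref{h}, and let $\mathsf r$ be the residual of $u=\bar F_t$. By independence of the sites,
\[
\int_0^tv_e\cdot(dY-\bar F_t\,dr)=\E\Big[\int_0^tv_e\cdot dB\,\Big|\,\F_t\Big].
\]
Using Lemma~\ref{lem:filter}(ii) for each site, we obtain $\mathsf r(s)=\E[\Delta(s)|\F_t]$, where
\[
\Delta^i(s)=\sum_ev^i_e(s)\int_0^tv_e\cdot dB-\int_0^tf(C(s,r))\,dB^i_r-h^i(s).
\]

Let $\mathbf j=(j_2,\ldots,j_p)$ run over the ordered tuples of distinct indices different from $i$. The first term of $\Delta^i(s)$ equals $\sum_p\beta_p^2N^{1-p}\sum_{\mathbf j}\big(\alpha_{i,\mathbf j}+(p-1)\alpha'_{i,\mathbf j}\big)$, with
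\[
\alpha_{i,\mathbf j}=\prod_{l\geq2}S^{j_l}_s\int_0^t\prod_{l\geq2}S^{j_l}_r\,dB^i_r,\qquad
\alpha'_{i,\mathbf j}=\prod_{l\geq2}S^{j_l}_s\int_0^tS^i_r\prod_{l\geq3}S^{j_l}_r\,dB^{j_2}_r .
\]
By \eqref{consistent}, their conditional means given site $i$ are, respectively,
\[
\int_0^tC(s,r)^{p-1}dB^i_r\qquad\text{and}\qquad\int_0^sC(s,r)^{p-2}R(s,r)S^i_r\,dr .
\]
With the weights $\beta_p^2$ and $(p-1)\beta_p^2$, these add up to the two terms subtracted in $\Delta^i(s)$. Let $\mathring\alpha$ and $\mathring\alpha'$ be the variables centered by these means. There are $N^{p-1}(1+\cO(N^{-1}))$ tuples, so
\begin{equation}\label{Delta}
\Delta^i(s)=\sum_p\frac{\beta_p^2}{N^{p-1}}\sum_{\mathbf j}\big(\mathring\alpha_{i,\mathbf j}+(p-1)\mathring\alpha'_{i,\mathbf j}\big)+\frac{\Theta^i}N .
\end{equation}
Here $\Theta^i$ is the sum of a bounded variable and the Wiener integral of a bounded deterministic function.

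\emph{Step 2: exponential moments.} We claim that $\E e^{\eps|\Delta(s)|^2}\leq K$, uniformly in $s\leq t\leq T$. By convexity, it suffices to treat each term of \eqref{Delta} separately.

Jensen's inequality gives $\exp(\eps\sum_ix_i^2)\leq\frac1N\sum_i\exp(\eps Nx_i^2)$. This settles the term $\Theta^i/N$. It also settles the terms with $\mathring\alpha'$, by (U1) applied conditionally on site $i$. Indeed, $|\alpha'_{i,\mathbf j}|$ is at most the absolute value of a conditionally Gaussian variable of variance at most $T$.

For the terms with $\mathring\alpha$ we use decoupling \cite{dPG}. We have
\[
\mathring\alpha_{i,\mathbf j}=\int_0^t\chi_{\mathbf j}\,dB^i,\qquad\chi_{\mathbf j}(r)=\prod_{l\geq2}S^{j_l}_sS^{j_l}_r-C(s,r)^{p-1},
\]
where the integrand is independent of $B^i$. For $\mathsf I\subset\{1,\ldots,N\}$, put $\chi^{\mathsf I}=N^{1-p}\sum_{\mathbf j\subset\mathsf I^c}\chi_{\mathbf j}$. Averaging over all $2^N$ subsets gives
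\[
N^{1-p}\sum_{\mathbf j}\mathring\alpha_{i,\mathbf j}=2^p\cdot2^{-N}\sum_{\mathsf I}\mathbf 1_{\{i\in\mathsf I\}}\int_0^t\chi^{\mathsf I}dB^i .
\]
By convexity, we may fix $\mathsf I$. Given the sites in $\mathsf I^c$, the integrals with $i\in\mathsf I$ are independent centered Gaussians of variance $\|\chi^{\mathsf I}\|^2\leq4T$. So, for $\eps\leq1/(16T)$,
\[
\E\exp\Big(\eps\sum_{i\in\mathsf I}\Big(\int_0^t\chi^{\mathsf I}dB^i\Big)^2\Big)\leq\E e^{2\eps N\|\chi^{\mathsf I}\|^2}\leq\sup_{r\leq t}\E e^{2\eps TN\chi^{\mathsf I}(r)^2}.
\]
Now $N\chi^{\mathsf I}(r)^2\leq nU^2$, where $n=|\mathsf I^c|$ and $U$ is a centered $U$-statistic with kernel bounded by $2$. Hence (U1) proves the claim.

By conditional Jensen, $\E e^{\eps|\mathsf r(s)|^2}\leq K$. Lemma~\ref{lem:filter}(iii) gives $|\delta(t)|^2\leq2|\mathsf r(t)|^2+K\int_0^t|\mathsf r(s)|^2ds$. One more use of Jensen's inequality proves the first bound in \eqref{drift}.

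\emph{Step 3: moments of the density.} Under $Q$, the process $\tilde B=Y-\int\bar F_r(r)dr$ is a Brownian motion. By Lemma~\ref{lem:filter}(i), the density process of $P^N_\gamma$ with respect to $Q$ is
\begin{equation}\label{rho}
\rho_t=\cE_t(M),\qquad M=\int\delta\cdot d\tilde B .
\end{equation}
As in \cite{Ja,KLZ}, we cut $[0,T]$ into short intervals $[t_k,t_{k+1}]$. By the first bound in \eqref{drift} and Jensen's inequality, we can do so with at most $K$ intervals and with $\E_Qe^{3V_k}\leq K$, where $V_k=\langle M\rangle_{t_{k+1}}-\langle M\rangle_{t_k}$.

Put $q_k=1+2^{-k}$, and write $q=q_k$ and $q'=q_{k+1}$. Then
\[
\rho_{t_{k+1}}^{q'}=\Big(\rho_{t_k}^{q}\,e^{q(M_{t_{k+1}}-M_{t_k})-q^2V_k/2}\Big)^{q'/q}e^{q'(q-1)V_k/2}.
\]
We apply H\"older's inequality and the supermartingale property. Since $q-q'=(q-1)/2$, this gives
\[
\E_Q\rho_{t_{k+1}}^{q'}\leq\big(\E_Q\rho_{t_k}^q\big)^{q'/q}\big(\E_Qe^{qq'V_k}\big)^{1-q'/q}.
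\]
As $qq'\leq3$, induction on $k$ yields $\E_Q\rho^{1+\eps}\leq K$. Finally, the Cauchy--Schwarz inequality gives $\E_Q\rho^{-\eps}\leq(\E_Qe^{(2\eps^2+\eps)\langle M\rangle_T})^{1/2}$, which is at most $K$ for small $\eps$.
\end{proof}

We turn to the change of the coupling distribution.

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
\emph{Step 1: the derivative as a martingale.} We discard the indices with $c_e=0$. Let the $g_e$ have law $\nu_\lambda=\lambda\nu+(1-\lambda)\gamma$, and let $g^{e,x}$ be $g$ with its entry $e$ replaced by $x$. The function $a$ is a polynomial, and
\[
a'(\lambda)=\sum_e\E\int P_{g^{e,x}}(A)\,(\nu-\gamma)(dx).
\]
The integral in the term with index $e$ does not depend on $g_e$. We may therefore multiply it by
\[
w_e=\frac{\mathbf 1_{\{|g_e|\leq2\}}}{\nu_\lambda([-2,2])}\leq\frac43,
\]
which has mean one. Put $M_e=\int v_e\cdot dB$ and $q_e=\langle M_e\rangle$, so that $q_e\leq p_0Tc_e^2\leq K/N$. By Girsanov's theorem,
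\begin{equation}\label{score}
a'(\lambda)=\sum_e\int\E\big[\mathbf 1_A\,w_e\,\cE_T((x-g_e)M_e)\big](\nu-\gamma)(dx).
\end{equation}

Let $\tau=T\wedge\inf\{t:\max_e|M_e(t)|\geq\kappa_0/2\}$. The exponential martingale inequality and a union bound give $\mathbb P(\tau<T)\leq Ke^{-\eps N}$. We check that the event $\{\tau<T\}$ contributes at most $Ke^{-\eps N}$ to \eqref{score}. Fix a small $\eps_1>0$.
\begin{itemize}
\item For $|x|>\eps_1N$, each expectation is at most $4/3$, and these $x$ have mass at most $Ke^{-\kappa_0\eps_1N}$ under $\nu+\gamma$.
\item For $|x|\leq\eps_1N$, we use the Cauchy--Schwarz inequality and $\E[w_e^2\cE_T((x-g_e)M_e)^2]\leq Ke^{K\eps_1^2N}$.
\end{itemize}
There are at most $N^{p_0}$ indices $e$, so choosing $\eps_1$ small proves the assertion. Consequently,
\begin{equation}\label{aprime}
|a'(\lambda)|\leq\E\big[\mathbf 1_A|Z_\tau|\big]+Ke^{-\eps N},\qquad Z_t=\sum_ew_e\int\cE_t((x-g_e)M_e)\,(\nu-\gamma)(dx).
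\end{equation}
Up to time $\tau$, the exponential moment of $\nu$ allows differentiation under the integral. By It\^o's formula, $Z$ is then a martingale with $Z_0=0$ and $dZ=\sum_ew_e\psi_e\,dM_e$, where
\[
\psi_e=\int y\,e^{yM_e-y^2q_e/2}\Big|_{y=x-g_e}(\nu-\gamma)(dx).
\]

\emph{Step 2: the quadratic variation.} For real $M$ and $0\leq q\leq K$, Taylor's formula gives
\[
\Big|y\,e^{yM-y^2q/2}-y-y^2M-\tfrac12y^3(M^2-q)\Big|\leq K(1+|y|)^7e^{|y||M|}\big(|M|^3+q^{3/2}\big).
\]
The measure $\nu-\gamma$ annihilates polynomials of degree at most two, and $\int(x-g_e)^3(\nu-\gamma)(dx)=m_3$. Put $\zeta_e=c_e+\sup_{t\leq\tau}|M_e(t)|$, which is at most $K$. Then, on $[0,\tau]$,
\[
w_e|\psi_e|\leq K\big(|m_3|\zeta_e^2+\zeta_e^3\big).
\]
We have $|v^i_e|\leq c_e\mathbf 1_{\{i\in e\}}$ and $\sum_{e\ni i}c_e^2\leq f(1)$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{qv}
\langle Z\rangle_\tau=\int_0^\tau\sum_i\Big(\sum_{e\ni i}w_e\psi_ev^i_e\Big)^2dt\leq K\sum_e\big(m_3^2\zeta_e^4+\zeta_e^6\big).
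\end{equation}
By the Burkholder--Davis--Gundy inequality, $\E\zeta_e^4\leq Kc_e^4$ and $\E\zeta_e^6\leq Kc_e^6$. Moreover,
\[
\sum_{|e|=p}c_e^4\leq K\beta_p^4N^{2-p},\qquad\sum_{|e|=p}c_e^6\leq KN^{3-2p}.
\]
Thus $\E Z_\tau^2\leq K(\beta_2^4m_3^2+N^{-1})$. With \eqref{aprime}, this proves the first bound in \eqref{swap}.

\emph{Step 3: exponential moments.} By \eqref{qv}, $\langle Z\rangle_\tau\leq K\sum_e\zeta_e^4$. Fix $p$. A set of size $p$ meets at most $KN^{p-1}$ others of that size. A greedy coloring therefore splits these sets into $n_p\leq KN^{p-1}$ classes of pairwise disjoint sets. Each class has at most $N$ members.

Within a class, the martingales $M_e/c_e$ have zero covariations, and their quadratic variations are at most $p_0T$. By Knight's theorem \cite[Chapter~V, \S1]{RY}, they are time changes of independent Brownian motions, possibly on an enlarged space. Hence $\zeta_e\leq c_eV_e$, where the $V_e$ in a class are i.i.d.\ and sub-Gaussian. Since $\zeta_e\leq K$, $n_pc_e^2\leq K$ and $c_e^2\leq K/N$, we have
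\[
n_p\zeta_e^4\leq K\min\big(V_e^4/N,\ V_e^2\big).
\]
The inequality $e^x\leq1+xe^x$ then gives, for small $\eps$,
\[
\E\exp\Big(\eps n_p\sum_{e\in\text{class}}\zeta_e^4\Big)\leq\Big(1+\frac KN\,\E\big[V^4e^{\eps KV^2}\big]\Big)^N\leq K .
\]
Jensen's inequality over the classes and over $p$ yields $\E e^{\eps\langle Z\rangle_\tau}\leq K$. Since $\E e^{xZ_\tau}\leq(\E e^{2x^2\langle Z\rangle_\tau})^{1/2}$ for real $x$, we get $\E e^{\eps|Z_\tau|}\leq K$. Jensen's inequality conditionally on $A$ now gives $\E[\mathbf 1_A|Z_\tau|]\leq\eps^{-1}a\log(K/a)$. With \eqref{aprime}, this proves the second bound in \eqref{swap}.
\end{proof}

The first two theorems follow quickly from these lemmata.

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Integrate the first bound in \eqref{swap} over $\lambda\in[0,1]$, and take the supremum over $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
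By \eqref{drift} and H\"older's inequality,
\[
P^N_\gamma(A)\leq KQ(A)^\eps,\qquad Q(A)\leq KP^N_\gamma(A)^\eps .
\]
Put $\tilde a=a+e^{-\eps N}\leq2$, with the $\eps$ of \eqref{swap}. Choose $K_1\geq2e$ larger than the constant in \eqref{swap}, so that $x\log(K_1/x)$ increases on $[0,2]$. Then $|\tilde a'|\leq K\tilde a\log(K_1/\tilde a)$, which means that $\log\log(K_1/\tilde a)$ is $K$-Lipschitz on $[0,1]$. Hence $\tilde a(1)\leq K\tilde a(0)^\eps$ and $\tilde a(0)\leq K\tilde a(1)^\eps$. Combining these four inequalities proves \eqref{compare}.

The bound \eqref{conc} is trivial for $u>2$. For $u\leq2$ it follows from \eqref{compare} and Hoeffding's inequality under $Q$.

For the entropy, let $\ell=dP^N_\nu/dQ$. Since $Q(\ell>e^u)\leq e^{-u}$, the bound \eqref{compare} gives
\begin{equation}\label{tail}
P^N_\nu(\log\ell>u)\leq Ke^{-\eps u}\qquad\text{for }0\leq u\leq N .
\end{equation}
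Beyond $N$, a crude estimate suffices. Put $\ell_g=dP_g/dQ$, and work under the joint law of the couplings and the paths. Then $\E[\ell/\ell_g]=1$, so $\E(\log(\ell/\ell_g))_+^2\leq2$. Jensen's inequality in $\xi$ gives $\log(d\mu/d\W)\geq\int_0^Th\,dY-K$. Therefore
\[
\log\ell_g\leq\sum_i\int_0^T(F^i-h^i)\,(dB^i+F^idt)+KN .
\]
The right-hand side has $L^2$ norm at most $KN^K$, because $|F|\leq KN^K\max_e|g_e|$ and $|h^i|\leq K$. So $\E(\log\ell)_+^2\leq KN^K$. By \eqref{tail} and the Cauchy--Schwarz inequality,
\[
\cH(P^N_\nu\,|\,Q)\leq\int_0^NKe^{-\eps u}du+KN^Ke^{-\eps N/2}\leq K .
\]
The law $P^N_\nu$ is exchangeable and $Q$ is a product measure. By the chain rule, $k\mapsto\cH(P^{N,k}_\nu|\mu^{\otimes k})$ is convex and vanishes at $k=0$. This gives the second inequality in \eqref{entropy}. The first is Pinsker's inequality.
\end{proof}

It remains to linearize the drift error in the empirical measure.

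\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Theorem~\ref{thm:univ}, we may assume that $\nu=\gamma$. We work under $Q$, with the notation of the proof of Lemma~\ref{lem:gauss}.

\emph{Step 1: the linearized equation.} Fix $t$, and write $d\bar B_r=dY_r-\bar F_t(r)dr$. For two paths $\omega$ and $\omega'$, mark the functionals of $\omega'$ by a prime. For $s\leq t$, put
\begin{align*}
k_t(s;\omega,\omega')={}&\int_0^tf'(C(s,r))\big(S'_sS'_r-C(s,r)\big)d\bar B_r+\int_0^tf'(C(s,r))S_r\big(S'_s\,d\bar B'_r-R(s,r)dr\big)\\
&+\int_0^tf''(C(s,r))R(s,r)S_r\big(S'_sS'_r-C(s,r)\big)dr,
\end{align*}
where the factor $S'_s$ is taken outside the stochastic integrals. This function is centered in $\omega'$. It is bounded in $L^2(\mu^{\otimes2})$, since it is the conditional expectation of the same expression with $B,B'$ in place of $\bar B,\bar B'$.

Apply (U2) to \eqref{Delta} conditionally on site $i$, and then condition on $\F_t$. The projection of $\mathring\alpha$ gives the first term of $k_t$. The projection of $\mathring\alpha'$ onto site $j_2$ gives the second term, and its projections onto $j_3,\ldots,j_p$ give the third. Hence, uniformly in $s\leq t\leq T$,
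\begin{equation}\label{lin1}
\mathsf r^i(s)=\frac1N\sum_{j\neq i}k_t(s;X^i,X^j)+\cO_{L^2}(N^{-1}).
\end{equation}

On $L^2([0,t]\times\mathcal C,\,ds\otimes\mu)$, define the bounded symmetric operator
\[
(\mathsf K_tu)(s,\omega)=\int_0^t\Big(f(C(s,r))\,u(r,\omega)+f'(C(s,r))\,S_r(\omega)\,\mu\big(S_s\,u(r,\cdot)\big)\Big)dr .
\]
It is nonnegative. Indeed, take $u$ bounded and put $\mathbf u=(u(\cdot,X^i))_{i\leq N}$. By \eqref{kernel} and the law of large numbers, $\langle u,\mathsf K_tu\rangle$ is the limit of $\frac1N\langle\mathbf u,\cK\mathbf u\rangle\geq0$.

For each $\omega'$, let $\kappa_t(\cdot;\cdot,\omega')$ be the solution of
\begin{equation}\label{kappa}
\kappa_t+\mathsf K_t\kappa_t=k_t ,
\end{equation}
in the version that satisfies the equation at every $s\leq t$. Then $\kappa_t(s)$ is centered in $\omega'$, depends only on the two paths up to time $t$, and is uniformly bounded in $L^2(\mu^{\otimes2})$. We take a progressively measurable version of $\kappa_t(t)$ and define
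\begin{equation}\label{A}
\mathsf a(\omega,\omega')=\int_0^T\kappa_t(t;\omega,\omega')\,d\tilde B_t(\omega),\qquad\cA\varphi(\omega)=\int\mathsf a(\omega,\omega')\varphi(\omega')\,\mu(d\omega').
\end{equation}
The kernel $\mathsf a$ is square integrable and centered in each variable.

\emph{Step 2: the error of the linearization.} Put $z^i_t(s)=\frac1N\sum_{j\neq i}\kappa_t(s;X^i,X^j)$, so that $\E|z_t(s)|^2\leq K$. We claim that
\begin{equation}\label{lin2}
\int_0^T|\delta(t)-z_t(t)|^2dt\to0\quad\text{in probability.}
\end{equation}
Define $\cK^0$ by the first two terms of \eqref{kernel}, with $C$ in place of $C^N$. Then $\cK(s,r)-\cK^0(s,r)$ has norm at most $K\eta_N$, where $\eta_N=\sup_{s,r}|C^N-C|+N^{-1}$. By the law of large numbers in $C([0,T]^2)$, $\eta_N\to0$ in probability.

Let $\bar\kappa(\omega')=\mu(S_s\,\kappa_t(r;\cdot,\omega'))$. The function $S_s(\omega)\kappa_t(r;\omega,\omega')-\bar\kappa(\omega')$ is centered in both variables. Therefore, for each $i$,
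\[
\frac1N\sum_lS^l_s\,z^l_t(r)=\frac1N\sum_{j\neq i}\bar\kappa(X^j)+\cO_{L^2}(N^{-1}).
\]
It follows that
\[
(\cK^0z_t)^i(s)=\frac1N\sum_{j\neq i}(\mathsf K_t\kappa_t)(s;X^i,X^j)+\cO_{L^2}(N^{-1}).
\]
The residual of $u=\bar F_t+z_t$ is $\mathsf r-z_t-\cK z_t$. By \eqref{lin1} and \eqref{kappa}, its value at $s$ is the sum of a vector with mean square norm at most $K/N$ and a vector with norm at most $K\eta_N\|z_t\|$. Lemma~\ref{lem:filter}(iii) now proves \eqref{lin2}.

\emph{Step 3: the limit of the density.} We follow \cite{Sz,ST}. By \eqref{rho} and \eqref{lin2},
\begin{equation}\label{logrho}
\log\rho=\frac1N\sum_{i\neq j}\mathsf a(X^i,X^j)-\frac12\int_0^T|z_t(t)|^2dt+o(1)\quad\text{in probability.}
\end{equation}
Let $(\varphi_n)$ be an orthonormal basis of $L^2_0(\mu)$ made of bounded functions. Expand $\kappa_t(t;\omega,\omega')=\sum_n\theta_n(t,\omega)\varphi_n(\omega')$. Then $\cA\varphi_n=\int_0^T\theta_n\,d\tilde B$, and It\^o's isometry gives
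\[
\langle\cA\varphi_n,\cA\varphi_m\rangle=\int_0^T\mu(\theta_n\theta_m)\,dt .
\]
In the first two terms of \eqref{logrho}, truncate the expansions of $\mathsf a$ and $\kappa$ at $n\leq L$. By the centering properties, this changes those terms by an amount that tends to $0$ in $L^1$ as $L\to\infty$, uniformly in $N$.

Put $G_N(\varphi)=N^{-1/2}\sum_i\varphi(X^i)$. By the law of large numbers, the truncated expression equals
\[
\sum_{n\leq L}\big(G_N(\cA\varphi_n)G_N(\varphi_n)-\langle\cA\varphi_n,\varphi_n\rangle\big)-\frac12\sum_{n,m\leq L}\langle\cA\varphi_n,\cA\varphi_m\rangle G_N(\varphi_n)G_N(\varphi_m)+o(1).
\]
Under $Q$, the finite-dimensional laws of $G_N$ converge to those of an isonormal Gaussian process $G$ on $L^2_0(\mu)$. Let $(\lambda_n,e_n)$ be the eigenpairs of the symmetric Hilbert--Schmidt operator $\cA+\cA^*-\cA^*\cA$. Letting $N\to\infty$ and then $L\to\infty$, we find that $(\log\rho,G_N(\varphi))$ converges in distribution to $(\Gamma,G(\varphi))$, where
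\[
\Gamma=\frac12\sum_n\lambda_n\big(G(e_n)^2-1\big)-\frac12\|\cA\|_{HS}^2 .
\]

By \eqref{drift}, the densities $\rho$ are uniformly integrable. So $\E e^\Gamma=1$, and the law of $G_N(\varphi)$ under $P^N_\gamma$ converges to the law of $G(\varphi)$ under the weight $e^\Gamma$. The integrability of $e^\Gamma$ forces $\lambda_n<1$ for every $n$. Under this weight, the $G(e_n)$ are independent centered Gaussians with variances $(1-\lambda_n)^{-1}$. The numbers $1-\lambda_n$ are the eigenvalues of $(I-\cA)^*(I-\cA)$. Hence $I-\cA$ is injective, and it is invertible because $\cA$ is compact. The limiting variance is $\langle\varphi,(I-\cA)^{-1}(I-\cA^*)^{-1}\varphi\rangle$, as claimed.
\end{proof}

\section{Discussion of couplings that are not symmetric}
The results extend to a family of models that joins \eqref{system} to the asymmetric dynamics of \cite{BG95,DLZ,AH}. Fix $\eta\in[0,1]$, and replace the force on spin $i$ by
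\[
F^i_t=\sum_{e\ni i}c_e\big(\sqrt\eta\,g_e+\sqrt{1-\eta}\,g_{e,i}\big)\prod_{j\in e\setminus\{i\}}S^j_t,
\]
where all the $g_e$ and $g_{e,i}$ are independent with law $\nu$. The case $\eta=1$ is \eqref{system}, and $\eta=0$ is the asymmetric model. Then Lemma~\ref{lem:wp} and Theorems~\ref{thm:main}--\ref{thm:clt} hold with the memory term in \eqref{limit} multiplied by $\eta$.

To see this, note that the force is again linear in independent couplings. The coupling $g_e$ acts in the direction $\sqrt\eta\,v_e$, and $g_{e,i}$ acts only on spin $i$, through $\sqrt{1-\eta}\,v^i_e$. So the diagonal entries of $\cK$ are unchanged, and its other entries are multiplied by $\eta$. In the proofs, a factor $\eta$ appears in front of $h$, the variables $\alpha'$, the second term of \eqref{kernel}, the last two terms of $k_t$ and the second term of $\mathsf K_t$. None of the estimates is affected.

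In the proof of Lemma~\ref{lem:swap}, we regard $(e,i)$ as one more index with support $e$ and weight $c_e$. That proof uses only the bound $|v^i_e|\leq c_e\mathbf 1_{\{i\in e\}}$ and the fact that each site lies in $\cO(N^{p-1})$ supports of size $p$. Both remain true.

The method does need Brownian noise, a finite horizon and a bounded function $\phi$. It therefore does not cover zero temperature, aging, or the spherical constraint.

\end{document}
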